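\documentclass[onecolumn,journal]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\U}{\mathbb{U}}
\newcommand{\RE}{\operatorname{Re}}

\begin{document}

\title{The True Minimum Distance of Multi-point Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Pure gaps and floors show that a well chosen divisor can make an algebraic geometric code better than the Goppa bound predicts. We study how far any choice of divisor can go. On every maximal curve, and on the Suzuki and Ree curves, we determine the minimum distance and all generalized Hamming weights of the code attached to an arbitrary divisor, for all degrees outside two end intervals of length $O(g\log q)$. Here $g$ is the genus, $q$ is the field size, and up to $q/4$ rational places may be left out of the evaluation set. In this range the Goppa bound is attained. The same holds up to an additive $O(1/\eta)$, with end intervals of length $O(\eta^{-1}g\log q)$, on every curve with at least $(1+\eta)g\sqrt q$ evaluation places. For asymptotically optimal towers over large fields, we show that no choice of divisors divides the defect $1/(\sqrt q-1)$ in the Tsfasman--Vl\u{a}du\c{t}--Zink bound by more than about $(\ln q)/2$, at rates away from $0$ and $1$.
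\end{abstract}

\begin{IEEEkeywords}
Algebraic geometric codes, minimum distance, weight hierarchy, maximal curve, Kummer extension, class group.
\end{IEEEkeywords}

\section{Introduction}

\IEEEPARstart{A}{n} algebraic geometric (AG) code, in the sense of Goppa~\cite{Goppa}, evaluates a Riemann--Roch space $\cL(G)$ at $n$ rational places of a curve of genus $g$ over $\Fq$. Its minimum distance $d$ is at least the designed distance $d^*=n-\deg G$. On towers that reach the Drinfeld--Vl\u{a}du\c{t} ratio $n/g\to\sqrt q-1$ \cite{Ihara,DV,GS}, this estimate gives the Tsfasman--Vl\u{a}du\c{t}--Zink (TVZ) bound~\cite{TVZ}.

The estimate sees only the degree of $G$, and much work has gone into finding divisors with $d>d^*$. The main tools are Weierstrass gaps~\cite{GKL}, pure gaps at several places~\cite{HK01,CT} and the floor of a divisor~\cite{MMP}. Hu and Yang~\cite{HY} made these tools explicit for divisors supported on the totally ramified places of a Kummer extension, and obtained record codes. See~\cite{ZZ,BCGMV} for recent work in this direction. Counting divisor classes gives further good divisors, both on the Hermitian curve~\cite{XC} and on optimal towers in certain ranges of rates~\cite{Vladut,Xing}.

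All these results are lower bounds. To know whether they can be improved one needs the true distance, and much less is known about it. On the Hermitian curve it was found by Yang and Kumar~\cite{YK} for one-point codes and by Homma and Kim~\cite{HK06} for two-point codes. Barbero and Munuera~\cite{BM} found the weight hierarchy in the one-point case. These proofs exhibit functions with many rational zeros, and they depend on the shape of $G$. For arbitrary divisors, the closest result that we know is due to Li, Wan and Zhang~\cite{LWZ}. They treat long elliptic codes by counting subset sums with characters.

In this paper we put no condition on the shape of $G$. Suppose that $n\ge(1+\eta)g\sqrt q$, and that $\deg G$ is at distance at least $500\eta^{-1}g\ln q$ from both $0$ and $n$. This excludes only a proportion $O(\eta^{-1}q^{-1/2}\ln q)$ of the degrees. We prove that $d\le d^*+56/\eta$ (Theorem~\ref{thm:general}). On maximal, Suzuki and Ree curves, with at most $q/4$ rational places omitted, we prove that $d=d^*$. We also determine the whole weight hierarchy and estimate the number of words of minimum weight (Theorem~\ref{thm:exact} and Corollary~\ref{cor:families}). Thus, in this range, no method can improve the Goppa bound for any divisor.

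On optimal towers, where the hypothesis on $n$ just fails, we prove a partial converse to the TVZ bound. For large $q$, every AG code of rate $R$ away from $0$ and $1$ and of relative distance $\delta$ satisfies
\[
R+\delta\le 1-\frac{2-\varepsilon}{(\sqrt q-1)\ln q}+o(1)
\]
(Theorem~\ref{thm:tower}). The Plotkin bound gives only a defect of order $1/q$.

As in~\cite{LWZ}, we count subset sums in the class group by characters. In large genus, Weil's estimate for a single character is too weak for this purpose. On the Hermitian curve it saves only a factor of about $1-q^{-1/2}$, against about $q^g$ characters. We instead apply the positivity argument of Ihara and Serre~\cite{Ihara,Serre} to all quotients $\chi\overline{\chi'}$ of characters having a large sum. This shows that there are very few such characters. When they form a group, the argument is the familiar bound on the number of rational places of the corresponding class field.

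Our results have limits. They are informative only for large $q$; Example~\ref{ex:herm} reaches $q=4096$. We do not determine the distance in the end intervals. Example~\ref{ex:window} shows that an excluded interval of length about $2g$ is necessary, which leaves a gap of a factor $O(\ln q)$. Whether $d=d^*+o(n)$ for all divisors on an optimal tower, at rates near $1/2$, remains open.

Section~\ref{sec:pre} collects the facts that we need over arbitrary function fields. Section~\ref{sec:general} treats curves above the Drinfeld--Vl\u{a}du\c{t} ratio, and Section~\ref{sec:exact} gives the exact parameters. Section~\ref{sec:tower} deals with optimal towers. Section~\ref{sec:ex} applies the results to Kummer extensions.

\section{Preliminary results over arbitrary function fields}\label{sec:pre}

Our reference for function fields is~\cite{Sti}. Let $F$ be a function field with full constant field $\Fq$, genus $g\ge1$, class number $h$ and $N$ rational places. We write $\sim$ for linear equivalence and $W$ for a canonical divisor. Let $D=Q_1+\cdots+Q_n$ be a sum of distinct rational places. A \emph{$t$-subset} is a divisor $T$ of degree $t$ with $0\le T\le D$.

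Let $G$ be a divisor whose support is disjoint from that of $D$, with $2g-2<\deg G<n$. The code
\[
C_{\cL}(D,G)=\{(f(Q_1),\dots,f(Q_n)) \mid f\in\cL(G)\}
\]
has dimension $k=\deg G+1-g$. Its dual $C_\Omega(D,G)$ equals $C_{\cL}(D,G')$ for a divisor $G'$ of degree $n-\deg G+2g-2$. It therefore suffices to study $C_{\cL}$.

For $1\le r\le k$, the generalized Hamming weight $d_r$ is the smallest support size of an $r$-dimensional subcode, so that $d_1=d$. Since evaluation is injective on $\cL(G)$,
\begin{equation}\label{eq:dr}
d_r=n-\max\{\deg T \mid 0\le T\le D,\ \ell(G-T)\ge r\}.
\end{equation}
Let $\gamma_r=\min\{\deg A\mid \ell(A)\ge r\}$ be the gonality sequence of $F$. Then~\eqref{eq:dr} gives the generalized Goppa bound~\cite{YKS}
\begin{equation}\label{eq:goppa}
d_r\ge n-\deg G+\gamma_r .
\end{equation}
We have $\gamma_1=0$, and $\gamma_r\le2g-2$ for $r\le g$. For $r>g$ we have $\gamma_r=r+g-1$. In that case~\eqref{eq:goppa} is an equality, by the generalized Singleton bound $d_r\le n-k+r$.

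Let $\U$ be the unit circle, with its invariant probability measure $d\zeta$. A \emph{character} is a homomorphism from the divisor class group of $F$ to $\U$. Let $\cX$ be the group of characters with $\chi(Q_1)=1$. Restriction identifies $\cX$ with the dual of the group of classes of degree zero, so $\#\cX=h$. For $\zeta\in\U$, put $\chi_\zeta(A)=\zeta^{\deg A}\chi(A)$. For a character $\chi$ and $j\ge1$, put
\[
S_j(\chi)=\sum_{\deg P\,\mid\, j}\deg P\cdot\chi\Big(\frac{j}{\deg P}\,P\Big),\qquad N_j=S_j(1),
\]
where $P$ runs over places. We use the Riemann hypothesis for curves in the following form.

\begin{thm}[Weil; see {\cite[Chapters 5 and 9]{Rosen}}]\label{thm:weil}
There are $\omega_1,\dots,\omega_{2g}\in\U$ such that
\[
N_j=q^j+1-q^{j/2}\sum_i\omega_i^j\quad(j\ge1),\qquad h=\prod_i(1-\sqrt q\,\omega_i).
\]
If a character $\chi$ is nontrivial on the classes of degree zero, then there are $\omega'_1,\dots,\omega'_{2g-2}\in\U$ such that $S_j(\chi)=-q^{j/2}\sum_i(\omega'_i)^j$ for all $j\ge1$.
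\end{thm}

In particular,
\begin{equation}\label{eq:crude}
h\le(\sqrt q+1)^{2g}\le q^{3g},\qquad n+1\le q+2+2g\sqrt q\le 4gq\le q^{4g}.
\end{equation}

Call a polynomial $\psi(z)=\sum_{j\ge1}c_jz^j$ \emph{admissible} if all $c_j\ge0$ and $1+2\RE\psi(\omega)\ge0$ for all $\omega\in\U$. We then write
\[
\Psi=1+\psi(q^{1/2})+\psi(q^{-1/2}).
\]
The next lemma is Serre's explicit formula inequality~\cite{Serre}, together with its twisted form.

\begin{lem}\label{lem:explicit}
Let $\psi$ be admissible, and let $\chi$ be nontrivial on the classes of degree zero. Then
\[
\sum_jc_jq^{-j/2}N_j\le g-1+\Psi,\qquad \sum_jc_jq^{-j/2}\RE S_j(\chi)\le g-1 .
\]
\end{lem}

\begin{proof}
By Theorem~\ref{thm:weil}, the two sums equal $\Psi-1-\sum_i\RE\psi(\omega_i)$ and $-\sum_i\RE\psi(\omega_i')$. Now use $\RE\psi\ge-1/2$ on $\U$.
\end{proof}

For $\chi\in\cX$ and $0\le t\le n$, define
\[
\beta(\chi)=\frac1n\Big|\sum_{i=1}^n\chi(Q_i)\Big|,\qquad
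a_t(\chi)=\binom nt^{-1}\sum_{T}\chi(T),\qquad
Z_t=\sum_{1\ne\chi\in\cX}|a_t(\chi)|,
\]
where $T$ runs over the $t$-subsets. Note that $|a_t(\chi)|\le1$. The following lemma reduces the search for words of small weight to an estimate for $Z_t$.

\begin{lem}\label{lem:criterion}
Let $A$ be a divisor of degree $t+j$, where $0\le t\le n$ and $j\ge0$.
\begin{enumerate}
\item If $j=0$, the number of $t$-subsets $T\sim A$ is $(1+\vartheta)\binom nt/h$, with $|\vartheta|\le Z_t$.
\item If $q^{j/2}\ge2g(1+Z_t)$, there is a $t$-subset $T$ such that $A-T$ is equivalent to an effective divisor.
\end{enumerate}
\end{lem}

\begin{proof}
For a divisor $B$ of degree zero, $h^{-1}\sum_{\chi\in\cX}\chi(B)$ is $1$ if $B\sim0$, and is $0$ otherwise. Summing over $B=T-A$ gives the first assertion.

For the second, note that $j\ge1$. Let $M(A)$ count the pairs $(T,P)$ with $\deg P\mid j$ and $T+(j/\deg P)P\sim A$, each with weight $\deg P$. By the same orthogonality relation,
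\begin{equation}\label{eq:MA}
M(A)=\frac1h\binom nt\sum_{\chi\in\cX}\overline{\chi(A)}\,a_t(\chi)S_j(\chi).
\end{equation}
By Theorem~\ref{thm:weil}, the last sum is at least $q^j+1-2gq^{j/2}-(2g-2)q^{j/2}Z_t$, which is positive.
\end{proof}

\section{Codes above the Drinfeld--Vl\u{a}du\c{t} ratio}\label{sec:general}

In this section and the next we assume that
\begin{equation}\label{eq:hyp}
n\ge(1+\eta)g\sqrt q,\qquad 0<\eta\le1 .
\end{equation}
We put
\[
K=\lceil6/\eta\rceil,\qquad w=500\,\eta^{-1}g\ln q,\qquad
\cB=\{\chi\in\cX\mid\beta(\chi)\ge1-\eta/6\}.
\]
Thus $6\le K\le7/\eta$, and $\cB$ contains the trivial character. The main theorem rests on the following lemma, whose proof we postpone to the end of the section.

\begin{lem}\label{lem:key}
We have $\#\cB\le q^{3K/2}$ and $g\le q^{2K}$. If
\begin{equation}\label{eq:trange}
\min\{t,n-t\}\ge416\,\eta^{-1}g\ln q,
\end{equation}
then $\sum_{\chi\in\cX\setminus\cB}|a_t(\chi)|\le q^{-2}$.
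\end{lem}

\begin{thm}\label{thm:general}
Assume~\eqref{eq:hyp}. Let $G$ be any divisor with support disjoint from $D$ and $w\le\deg G\le n-w$. Then the weights of $C_{\cL}(D,G)$ satisfy
\[
0\le d_r-(n-\deg G+\gamma_r)\le 56/\eta\qquad(1\le r\le k).
\]
In particular, $d^*\le d\le d^*+56/\eta$.
\end{thm}

\begin{proof}
By~\eqref{eq:goppa} and the remarks after it, we need only prove the upper bound for $r\le g$. Choose a divisor $A$ with $\deg A=\gamma_r$ and $\ell(A)\ge r$. Put $j=8K\le56/\eta$ and $t=\deg G-\gamma_r-j$. We have
\[
\gamma_r+j\le58g/\eta\le84\,\eta^{-1}g\ln q,
\]
so $t$ satisfies~\eqref{eq:trange}. Lemma~\ref{lem:key} gives $1+Z_t\le\#\cB+q^{-2}\le2q^{3K/2}$. Hence
\[
2g(1+Z_t)\le4q^{7K/2}\le q^{4K}=q^{j/2}.
\]
Apply Lemma~\ref{lem:criterion} to $G-A$. We get a $t$-subset $T$ and an effective divisor $E$ with $G-T\sim A+E$. Then $\ell(G-T)\ge r$, and~\eqref{eq:dr} gives $d_r\le n-t=n-\deg G+\gamma_r+j$.
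\end{proof}

The proof of Lemma~\ref{lem:key} needs two further results. The first bounds the contribution of one character.

\begin{lem}\label{lem:fourier}
Let $0<t<n$, $\sigma=t/n$ and $\chi\in\cX$. Then
\[
|a_t(\chi)|\le(n+1)\int_\U\prod_{i=1}^n\big|1-\sigma+\sigma\zeta\chi(Q_i)\big|\,d\zeta
\le(n+1)\exp\Big(-(1-\beta(\chi))\frac{t(n-t)}n\Big).
\]
\end{lem}

\begin{proof}
The coefficient of $\zeta^t$ in $\prod_i(1-\sigma+\sigma\zeta\chi(Q_i))$ is $\binom nt\sigma^t(1-\sigma)^{n-t}a_t(\chi)$. The factor in front of $a_t(\chi)$ is the largest of the $n+1$ binomial probabilities with parameter $\sigma$, so it is at least $1/(n+1)$. This gives the first inequality. For $z\in\U$ we have
\begin{equation}\label{eq:modulus}
|1-\sigma+\sigma z|^2=1-2\sigma(1-\sigma)(1-\RE z).
\end{equation}
Hence the integrand is at most $\exp\big(-\sigma(1-\sigma)\sum_i(1-\RE\zeta\chi(Q_i))\big)$. The sum in the exponent is at least $n(1-\beta(\chi))$.
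\end{proof}

The second result shows that few characters have a large sum, however large the class group is.

\begin{lem}\label{lem:count}
Let $\psi=\sum c_jz^j$ be admissible, and let $\beta>0$ satisfy $c_1\beta^2n\ge g\sqrt q$. Then at most $\Psi$ characters $\chi\in\cX$ have $\beta(\chi)\ge\beta$.
\end{lem}

\begin{proof}
Suppose that there are $M\ge1$ such characters. Replace each $\chi$ by a twist $\chi_\zeta$ for which $\sum_i\chi_\zeta(Q_i)=n\beta(\chi)$. Call the resulting characters $\varphi_1,\dots,\varphi_M$. For $a\ne b$, the character $\varphi_a\overline{\varphi_b}$ is nontrivial on the classes of degree zero. For $a=b$ it is trivial. Adding the inequalities of Lemma~\ref{lem:explicit} over all pairs gives
\begin{equation}\label{eq:pairs}
\sum_jc_jq^{-j/2}\sum_{a,b}S_j(\varphi_a\overline{\varphi_b})\le(g-1)M^2+\Psi M .
\end{equation}
For every $j$,
\[
\sum_{a,b}S_j(\varphi_a\overline{\varphi_b})
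=\sum_{\deg P\,\mid\,j}\deg P\cdot\Big|\sum_a\varphi_a\Big(\frac j{\deg P}\,P\Big)\Big|^2
\]
is a sum of nonnegative terms. Keep only $j=1$ and the places $Q_i$. By the Cauchy--Schwarz inequality,
\[
\sum_i\Big|\sum_a\varphi_a(Q_i)\Big|^2\ge\frac1n\Big|\sum_a\sum_i\varphi_a(Q_i)\Big|^2\ge n\beta^2M^2 .
\]
So the left side of~\eqref{eq:pairs} is at least $c_1q^{-1/2}n\beta^2M^2\ge gM^2$. Therefore $M^2\le\Psi M$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:key}]
Take $\psi(z)=\sum_{j=1}^{K-1}(1-j/K)z^j$. It is admissible, because
\[
1+2\RE\psi(\omega)=K^{-1}\,|1+\omega+\cdots+\omega^{K-1}|^2\qquad(\omega\in\U).
\]
We have $c_1\ge1-\eta/6$ and $\Psi\le2Kq^{K/2}\le q^{3K/2}$. With $\beta=1-\eta/6$, hypothesis~\eqref{eq:hyp} gives
\[
c_1\beta^2n\ge(1-\eta/2)(1+\eta)g\sqrt q\ge g\sqrt q .
\]
Thus $\#\cB\le q^{3K/2}$ by Lemma~\ref{lem:count}.

The first inequality of Lemma~\ref{lem:explicit} gives $c_1(1+\eta)g\le g-1+\Psi$. Since $c_1(1+\eta)\ge1+2\eta/3$, we obtain $g\le3\Psi/(2\eta)\le K\Psi/4\le q^{2K}$.

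Finally, \eqref{eq:trange} implies
\begin{equation}\label{eq:u}
t(n-t)/n\ge208\,\eta^{-1}g\ln q .
\end{equation}
For $\chi\notin\cB$, Lemma~\ref{lem:fourier} then gives $|a_t(\chi)|\le(n+1)q^{-34g}$. By~\eqref{eq:crude}, the sum over these characters is at most $q^{7g-34g}\le q^{-2}$.
\end{proof}

\section{Exact parameters over maximal, Suzuki and Ree curves}\label{sec:exact}

The error term in Theorem~\ref{thm:general} comes from the nontrivial characters in $\cB$. In this section we remove it for the curves that attain Serre's bound.

\begin{defn}
We call $F$ \emph{extremal} if $N\psi(q^{-1/2})=g-1+\Psi$ for some admissible $\psi$.
\end{defn}

\begin{lem}\label{lem:gap}
Let $F$ be extremal, let $q\ge4$, and suppose that $n\ge N-q/4$. Then $1-\beta(\chi)\ge1/(6g)$ for every nontrivial $\chi\in\cX$.
\end{lem}

\begin{proof}
Let $\psi$ be as in the definition. It is nonzero, since $g\ge1$. We have $N_j\ge N$ for all $j$, so Lemma~\ref{lem:explicit} forces $N_j=N$ whenever $c_j>0$. For these $j$, only rational places contribute to $S_j$.

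Choose a twist $\varphi=\chi_\zeta$ with $\sum_i\varphi(Q_i)=n\beta(\chi)$. Subtract the second inequality of Lemma~\ref{lem:explicit}, applied to $\varphi$, from the equality in the definition. This gives
\[
\sum_jc_jq^{-j/2}\sum_{\deg P=1}\big(1-\RE\varphi(P)^j\big)\ge\Psi\ge\sum_jc_jq^{j/2}.
\]
For $z\in\U$ we have $1-\RE z^j\le j^2(1-\RE z)$. Moreover $j^2\le q^{j-1}$, because $q\ge4$. It follows that
\[
\sum_{\deg P=1}\big(1-\RE\varphi(P)\big)\ge q .
\]
Each rational place outside $D$ contributes at most $2$ to this sum. Hence $n(1-\beta(\chi))\ge q/2$. To finish, note that $n\le q+1+2g\sqrt q\le3gq$.
\end{proof}

\begin{thm}\label{thm:exact}
Let $F$ be extremal. Assume~\eqref{eq:hyp} and $n\ge N-q/4$. Let $G$ be any divisor with support disjoint from $D$ and $w\le\deg G\le n-w$. Then $C_{\cL}(D,G)$ has the following properties.
\begin{enumerate}
\item Its minimum distance is $d=n-\deg G$.
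\item Its weight hierarchy is $d_r=n-\deg G+\gamma_r$ for $1\le r\le k$.
\item The number of its words of weight $d$ is
\[
(1+\vartheta)\,\frac{q-1}{h}\binom n{\deg G},\qquad|\vartheta|\le\frac1q .
\]
\end{enumerate}
\end{thm}

\begin{proof}
Since $2w\le n\le4gq$, we have $q\ge4$. Let $t$ satisfy~\eqref{eq:trange}. Lemmas~\ref{lem:fourier} and~\ref{lem:gap}, with~\eqref{eq:u}, give $|a_t(\chi)|\le(n+1)q^{-34/\eta}$ for every nontrivial $\chi\in\cX$. By Lemma~\ref{lem:key} and~\eqref{eq:crude}, we have $\#\cB\le q^{3K/2}$ and $n+1\le4gq\le q^{2K+3}$. As $K\le7/\eta$, the nontrivial characters in $\cB$ contribute at most
\[
q^{7K/2+3-34/\eta}\le q^{-2}
\]
to $Z_t$. Adding the other characters by Lemma~\ref{lem:key}, we find $Z_t\le2q^{-2}\le1/q$.

Let $r\le g$, and choose $A$ with $\deg A=\gamma_r$ and $\ell(A)\ge r$. The integer $t=\deg G-\gamma_r$ satisfies~\eqref{eq:trange}. By the first part of Lemma~\ref{lem:criterion}, there is a $t$-subset $T\sim G-A$. Then $\ell(G-T)\ge r$, so equality holds in~\eqref{eq:goppa}. The case $r>g$ was settled in Section~\ref{sec:pre}. This proves 1) and 2).

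A nonzero $f\in\cL(G)$ gives a word of weight $n-\deg G$ exactly when $(f)+G$ is a $(\deg G)$-subset. Each such subset equivalent to $G$ arises from exactly $q-1$ functions. So 3) also follows from Lemma~\ref{lem:criterion}.
\end{proof}

\begin{cor}\label{cor:families}
Let $D$ omit at most $q/4$ rational places. The conclusions of Theorem~\ref{thm:exact} hold in each of the following cases.
\begin{enumerate}
\item $F$ is any maximal function field, with $\eta=1$.
\item $F$ is a Suzuki function field, with $\eta=2/5$.
\item $F$ is a Ree function field and $q\ge27$, with $\eta=1/25$.
\end{enumerate}
In the same cases, $C_\Omega(D,G)$ has weights $d_r=\deg G-(2g-2)+\gamma_r$ whenever $w+2g\le\deg G\le n-w$.
\end{cor}

\begin{proof}
A maximal function field has $N=q+1+2g\sqrt q$. It is extremal for $\psi=z/2$, and $n\ge2g\sqrt q$.

A Suzuki function field~\cite{HS} has $q=2q_0^2$, $g=q_0(q-1)$ and $N=q^2+1$. Take
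\[
\psi=\frac z{\sqrt2}+\frac{z^2}4,\qquad 1+2\RE\psi(e^{i\theta})=\tfrac12(1+\sqrt2\cos\theta)^2 .
\]
Both $(N-1)\psi(q^{-1/2})$ and $g+\psi(q^{1/2})$ equal $q_0q+q/4$, so $F$ is extremal. Also $n\ge q(q-1)=\sqrt2\,g\sqrt q$.

A Ree function field~\cite{HP} has $q=3q_0^2$, $g=\frac32q_0(q-1)(q+q_0+1)$ and $N=q^3+1$. Take
\[
\psi=\frac{\sqrt3}2z+\frac7{12}z^2+\frac{\sqrt3}6z^3+\frac1{12}z^4,\qquad
1+2\RE\psi(e^{i\theta})=\tfrac13(1+\sqrt3\cos\theta+\cos2\theta)^2 .
\]
Both $(N-1)\psi(q^{-1/2})$ and $g+\psi(q^{1/2})$ equal $\frac32q_0q^2+\frac7{12}q^2+\frac12q_0q+\frac1{12}q$, so $F$ is extremal. Since $n\ge q^3-q$,
\[
\frac n{g\sqrt q}\ge\frac2{\sqrt3}\cdot\frac{q+1}{q+q_0+1}\ge\frac2{\sqrt3}\cdot\frac{28}{31}>1.04 .
\]
The last assertion follows by writing $C_\Omega(D,G)$ as $C_{\cL}(D,G')$.
\end{proof}

\section{Codes from optimal towers}\label{sec:tower}

When $n/g$ tends to $\sqrt q-1$, Lemma~\ref{lem:count} gives no information. We replace it by a mean square estimate, which follows from Clifford's theorem. We begin with an arbitrary function field.

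\begin{lem}\label{lem:clifford}
Let $2g<t\le n$. The number of $t$-subsets in any one divisor class is at most
\[
\binom n{t-g}\frac{g!}{(t-2g)^g}.
\]
\end{lem}

\begin{proof}
Fix a $t$-subset $T$. Suppose that $0\le E\le T$, that $\deg E=\rho<g$, and that $\ell(W-E)=g-\rho$. Let $E'$ be the sum of $E$ and of all places $P\le T-E$ with $\ell(W-E-P)=\ell(W-E)$. Then $\ell(W-E')=g-\rho>0$, so $\ell(E')=\deg E'-\rho+1$. Clifford's theorem gives $\ell(E')\le1+\frac12\deg E'$, whence $\deg E'\le2\rho$. Thus at least $t-2g$ places $P\le T-E$ satisfy $\ell(W-E-P)=g-\rho-1$.

Starting from $E=0$ and adding $g$ places in turn, we obtain at least $(t-2g)^g/g!$ divisors $E$ with $0\le E\le T$, $\deg E=g$ and $\ell(E)=1$. For each of them, $T$ is the only divisor in its class that is $\ge T-E$. So the $(t-g)$-subsets $T-E$, taken over all $t$-subsets $T$ in the class, are pairwise distinct.
\end{proof}

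\begin{thm}\label{thm:tower}
Let $0<\varepsilon<1$, and let $q$ be a square that is sufficiently large in terms of $\varepsilon$. Consider any sequence of pairs $(F,D)$ over $\Fq$ with $g\to\infty$ and $n/g\to\sqrt q-1$. For all but finitely many terms, the following hold for the codes $C_{\cL}(D,G)$ with $\varepsilon n\le\deg G\le(1-\varepsilon)n$.
\begin{enumerate}
\item For every $G$,
\[
k+d\le n-\frac{(2-\varepsilon)g}{\ln q}.
\]
\item In each degree, $k+d\le n+1-\lfloor g/2\rfloor$ for all divisor classes except a proportion at most $e^{-g/2}$.
\end{enumerate}
\end{thm}

\begin{proof}
Put $\tau=q^{-1/8}$. Taking first $q$ and then $g$ large, we may assume that
\[
\tau\le\varepsilon/8,\qquad \tau^2n\ge2g,\qquad \tau^3n/2\ge g\big(1+\ln(n/g)\big),\qquad g\le\varepsilon n/2 .
\]
Let $\mathbf T$ and $\mathbf T'$ be independent random divisors, each containing every $Q_i$ independently with probability $\tau$. We first bound $p=\Pr[\mathbf T\sim\mathbf T']$.

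Consider a class of degree $t\ge(1-\tau)\tau n$. Then $t-2g\ge(1-2\tau)\tau n$. By Lemma~\ref{lem:clifford}, the probability that $\mathbf T$ lies in this class is at most
\[
\binom n{t-g}\tau^t(1-\tau)^{n-t}\frac{g!}{(t-2g)^g}
\le\Big(\frac\tau{1-\tau}\Big)^g\frac{g!}{(t-2g)^g}
\le\frac{g!}{((1-3\tau)n)^g}.
\]
By the Chernoff bound,
\[
\Pr[\deg\mathbf T'<(1-\tau)\tau n]\le e^{-\tau^3n/2}\le(g/(en))^g\le g!/n^g .
\]
Therefore $p\le2\,g!/((1-3\tau)n)^g$.

On the other hand, orthogonality of characters gives
\[
hp=\sum_{\chi\in\cX}\int_\U\prod_{i=1}^n\big|1-\tau+\tau\zeta\chi(Q_i)\big|^2\,d\zeta .
\]
Now let $t$ be any integer with $\sigma=t/n\in[\varepsilon/2,1-\varepsilon/2]$. Then $\sigma(1-\sigma)\ge2\tau$. For $z\in\U$, identity~\eqref{eq:modulus} gives
\[
|1-\sigma+\sigma z|^2\le1-4\tau(1-\RE z)\le|1-\tau+\tau z|^4 .
\]
So the first inequality of Lemma~\ref{lem:fourier} yields $1+Z_t\le(n+1)hp$. Using $h\le(\sqrt q+1)^{2g}$ and Stirling's formula, we find
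\[
\ln\big(2g(1+Z_t)\big)\le g\Big(\ln\frac{(\sqrt q+1)^2}{\sqrt q-1}-1-\ln(1-3\tau)\Big)+o(g),
\]
uniformly in $t$. For $q$ and then $g$ large, this implies
\begin{equation}\label{eq:Ztower}
2g(1+Z_t)\le q^{g/2}e^{-(1-\varepsilon/4)g}.
\end{equation}

For 1), take $j=\lceil g-(2-\varepsilon/2)g/\ln q\rceil$ and $t=\deg G-j$. Then $1\le j\le g$, so~\eqref{eq:Ztower} applies, and it gives $q^{j/2}\ge2g(1+Z_t)$. By Lemma~\ref{lem:criterion} and~\eqref{eq:dr}, we have $d\le n-\deg G+j$. Hence
\[
k+d\le n+1-g+j\le n+2-(2-\varepsilon/2)g/\ln q ,
\]
which proves 1) for large $g$.

For 2), take $j=\lceil g/2\rceil$ and $t=\deg G-j$. If $M(G)>0$ in~\eqref{eq:MA}, then $k+d\le n+1-g+j$, as required. As $G$ runs over the $h$ classes of its degree, $M(G)$ has mean $h^{-1}\binom ntN_j$ and variance $h^{-2}\binom nt^2\sum_{\chi\ne1}|a_t(\chi)S_j(\chi)|^2$. For large $g$ we have $N_j\ge q^j/2$, so $|S_j(\chi)|/N_j\le4gq^{-j/2}$ for $\chi\ne1$. By Chebyshev's inequality and~\eqref{eq:Ztower}, the proportion of classes with $M(G)=0$ is at most
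\[
16g^2q^{-j}Z_t\le8g\,e^{-3g/4}\le e^{-g/2}. \qedhere
\]
\end{proof}

\section{Examples of codes in Kummer extensions}\label{sec:ex}

In this section $q=q_0^2$. We return to the curves of~\cite{HY}.

\begin{example}
Let $m\ge2$ divide $q_0+1$, and let $q_0\ge5$. The curve $y^m=x^{q_0}+x$ is maximal, of genus $g=(m-1)(q_0-1)/2$. Let $P_1,\dots,P_{q_0}$ be the zeros of $y$, and let $P_\infty$ be its pole. Let $D$ be the sum of the other $n=mq_0(q_0-1)$ rational places. Corollary~\ref{cor:families} applies, with $w/n<500(\ln q_0)/q_0$.

Fix $\varepsilon>0$ and let $q_0$ be large. Then every multi-point code with
\[
G=s_1P_1+\cdots+s_{q_0}P_{q_0}+s_\infty P_\infty,\qquad \varepsilon n\le\deg G\le(1-\varepsilon)n,
\]
has the same dimension, distance and weight hierarchy as the one-point code of the same degree on $D$. This remains true if $G$ also involves places of higher degree.
\end{example}

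\begin{example}\label{ex:herm}
For the Hermitian curve, $m=q_0+1$, the constants can be made much smaller. Here $2g=q_0^2-q_0$, $h=(q_0+1)^{2g}$, $N_2=N=q_0^3+1$ and $n=q_0^3-q_0$. Let $\chi\in\cX$ be nontrivial. Apply Lemma~\ref{lem:explicit} to a suitable twist of $\chi$, with $\psi=z/\sqrt2+z^2/4$. Since $|S_2|\le N_2=N$, we get
\[
|S_1(\chi)|\le\frac1{\sqrt2}\Big((2g-2)q_0+\frac N{2q_0}\Big)
=\frac1{\sqrt2}\Big(q_0^3-\frac{q_0^2}2-2q_0+\frac1{2q_0}\Big).
\]
Removing the $q_0+1$ places outside $D$ gives $\beta(\chi)\le1/\sqrt2$. By Lemma~\ref{lem:fourier}, we have $Z_t<1$ as soon as
\[
\frac{t(n-t)}n\ge(2+\sqrt2)(2g+3)\ln(q_0+1).
\]
So $d=n-\deg G$ for every divisor whose degree $t$ satisfies this inequality.

Over $\mathbb F_{4096}$ we have $n=262080$ and $g=2016$, and the right side is less than $57600<2n/9$. Thus every divisor with $n/3\le\deg G\le2n/3$ gives a code with parameters exactly
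\[
[\,262080,\ \deg G-2015,\ 262080-\deg G\,].
\]
Over $\mathbb F_{65536}$, the same inequality covers $0.09n\le\deg G\le0.91n$.
\end{example}

\begin{example}\label{ex:window}
We finally show that an end interval of order $g$ cannot be avoided, even for the divisors studied in~\cite{HY}. Keep the Hermitian curve and the same $D$. Counting the basis of~\cite{HY} gives
\[
\ell\Big(\sum_\mu s_\mu P_\mu+s_\infty P_\infty\Big)=\sum_{i=0}^{q_0}\max\Big\{0,\ 1+\Big\lfloor\frac{s_\infty-q_0i}{q_0+1}\Big\rfloor+\sum_\mu\Big\lfloor\frac{s_\mu+i}{q_0+1}\Big\rfloor\Big\}.
\]
For $0\le s\le q_0-2$, put $b=q_0-1-s$ and
\[
A=s(q_0+1)P_\infty,\qquad B=P_1+2P_2+\cdots+bP_b .
\]
The $i$-th term of the formula is $\max\{0,1+s-i\}$ for $A$. For $A+B$ it is $\max\{0,\,1+s-i+\max\{0,i-s-1\}\}$, which is the same number. So $\cL(A+B)=\cL(A)$. Since $A$ is the pole divisor of $x^s$, the floor of $H=A+B$ is $A$.

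The floor bound~\cite{MMP} states that $C_\Omega(D,H+\lfloor H\rfloor)$ has distance at least $2\deg H-(2g-2)$, for every effective $H$ with support disjoint from $D$. Hence $C_\Omega(D,2A+B)$ exceeds its designed distance by at least $\deg B=b(b+1)/2$.

Take $s=\lfloor\lambda q_0\rfloor$ with $\sqrt2-1<\lambda<1$, and let $q_0\to\infty$. The designed distance is $(\lambda^2+2\lambda-1+o(1))g$, and the gain is at least $((1-\lambda)^2+o(1))g$. So a gain proportional to $g$ occurs at designed distance $(\xi+o(1))g$, for every $0<\xi<2$. By Corollary~\ref{cor:families}, no divisor gains anything once the designed distance lies between $500g\ln q$ and $n-500g\ln q$.
\end{example}

\end{document}
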